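\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\Ext{\operatorname{Ext}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Alexander Polynomials of Covering Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cha and Ko proved that no finite collection of patterns accounts for
all concordance classes of homology boundary links. We give a short
proof, in all odd dimensions and for any number of components greater
than one. It uses a double branched cover and the Fox--Milnor
condition in place of signature invariants.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{covering link} is obtained by branching a cyclic cover along
one component of a link and lifting other components. Cochran and
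Orr~\cite{CO1,CO2} used covering links to find links, with vanishing
Milnor invariants in the classical dimension, that are not concordant
to boundary links. They attached to a knot in a rational homology
sphere an integer, its \emph{complexity}, and showed that this integer
is a period of a signature function which is invariant under
concordance. Livingston~\cite{Li} treated their classical examples by
Casson--Gordon invariants. Cha and Ko rebuilt the signature theory on
generalized Seifert surfaces~\cite{CK1} and applied it to patterns of
homology boundary links~\cite{CK2}.

In this paper we reprove the theorem on patterns in~\cite{CK2} without
signatures. Let $F$ be the free group on $x_1,\ldots,x_n$. An
$n$-component link $L$ is a \emph{homology boundary link} if its group
has an epimorphism $\psi$ onto~$F$. For any such $\psi$ and any based
meridians $\mu_1,\ldots,\mu_n$ of the components, the tuple
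$(\psi(\mu_1),\ldots,\psi(\mu_n))$ is a \emph{pattern}
of~$L$~\cite{CL}. The proof in~\cite{CK2} derives a formula for Seifert
matrices of covering links, realizes suitable Seifert matrices and
patterns by the results of~\cite{CO3}, and then estimates the positions
of signature jumps.

In Section~\ref{sec:covering} we use a single lifted component in a
double branched cover. We record only which points of the unit circle
are roots of odd multiplicity of its Alexander polynomial. This gives a
subset of $\R$ which has the complexity as a period, and whose
concordance invariance follows from Poincar\'e duality. A count of
ranks shows that the pattern determines the complexity.

The strategy of comparing a period with a complexity is due to Cochran
and Orr. Apart from~\cite{CK2}, the closest argument is that of Cha and
Ruberman~\cite{CR}. They use the signature period of a two-fold covering
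knot, computed from a surgery diagram, to exclude finitely many
Alexander polynomials for a component of a classical link. Parity of
multiplicities is also a known invariant: our set is essentially the
unit circle part of Cha's invariant $e$ of rational
concordance~\cite{C}. Related forms of the Fox--Milnor
condition~\cite{FM} appear in~\cite{CF,CFHH}. What we add is that this
weak invariant suffices for the problem of patterns, together with
examples for which it can be read off from a cobordism with two handles.

In Section~\ref{sec:concordance} we construct these examples and prove
the following result, which is Theorem~1.1 of~\cite{CK2} with the
dimension and the number of components made explicit.

\begin{thm}[Cha--Ko]\label{thm:main}
Let $q\ge1$ and $n\ge2$, and let a finite collection of patterns be
given. There are infinitely many pairwise non-concordant $n$-component
homology boundary links in $S^{2q+1}$, none of which is concordant to a
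homology boundary link with a pattern in the collection.
\end{thm}

Besides standard algebraic topology, the proof needs only the existence
of one knot in $S^{2q+1}$ with Alexander polynomial $t^4-t^2+1$. We do
not reprove the Seifert matrix formula or the mutation examples
of~\cite{CK2}. We remark that a recent preprint~\cite{IIKM} gives a
sublink of a classical homology boundary link which is not concordant
to any homology boundary link. That is a different phenomenon, since the
links in Theorem~\ref{thm:main} have patterns of their own.

\section{Alexander polynomials of covering knots}\label{sec:covering}

Links are ordered and oriented, and consist of $n\ge2$ spheres of
dimension $2q-1$ in~$S^{2q+1}$. We work smoothly, but the arguments
apply equally to locally flat PL links and concordances.

Let $\Lambda=\R[t^{\pm1}]$. Given a compact manifold $Y$ and a
homomorphism $\phi\colon H_1(Y)\to\Z$, let $H_*(Y;\Lambda)$ be the real
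homology of the associated, possibly disconnected, infinite cyclic
cover. When this is a torsion $\Lambda$-module, let $\Delta(Y,\phi)$ be
the product of the orders of the modules $H_k(Y;\Lambda)$ over
\emph{all}~$k$. It is defined up to a unit. Since $\Lambda$ is free over
$\R[t^{\pm k}]$, we have
\begin{equation}\label{eq:scale}
\Delta(Y,k\phi)(t)=\Delta(Y,\phi)(t^k)\qquad(k\ge1).
\end{equation}
For nonzero $f,g\in\Lambda$, write $f\sim g$ if every root of $fg$ on
the unit circle has even multiplicity. This equivalence relation is
compatible with products and with the substitution $t\mapsto t^k$.

If $\phi$ has image $a\Z$ with $a>0$, then $\Delta(S^1,\phi)=t^a-1$ and
$\Delta(S^1\times S^{2q-1},\phi)=(t^a-1)^2$. In a finite exact sequence
of torsion modules, the product of all the orders is a square. Suppose
then that $Y_1$ and $Y_2$ have torsion homology and are glued along a
copy of $S^1\times S^{2q-1}$ on which $\phi\ne0$. By the Mayer--Vietoris
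sequence, their union has torsion homology and
\begin{equation}\label{eq:glue}
\Delta(Y_1\cup Y_2,\phi)\sim\Delta(Y_1,\phi)\,\Delta(Y_2,\phi).
\end{equation}

The next lemma goes back to Milnor~\cite{M1,M2}.

\begin{lem}\label{lem:milnor}
Let $Y$ be a compact connected oriented manifold, and let $\phi\ne0$.
\begin{enumerate}
\item If $b_1(Y)=1$, then $H_1(Y;\Lambda)$ is torsion. If $Y$ is a
rational homology circle, then $H_*(Y;\Lambda)$ is torsion.
\item If $H_*(Y;\Lambda)$ is torsion, then so is
$H_*(\partial Y;\Lambda)$, and $\Delta(\partial Y,\phi)\sim1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There is an exact sequence
$$
0\to H_k(Y;\Lambda)/(t-1)\to H_k(Y;\R)\to
\ker\bigl(t-1 \text{ on } H_{k-1}(Y;\Lambda)\bigr)\to0 .
$$
Hence the rank of $H_k(Y;\Lambda)$ is at most $b_k(Y)$. Since
$H_0(Y;\Lambda)=\Lambda/(t^a-1)$ for some $a>0$, the rank is zero for
$k=0$ and at most $b_1(Y)-1$ for $k=1$.

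(2) Let $d=\dim Y$. By Poincar\'e duality and universal coefficients,
$H_k(Y,\partial Y;\Lambda)$ is isomorphic to
$\Ext^1_\Lambda(H_{d-k-1}(Y;\Lambda),\Lambda)$ with $t$ replaced
by~$t^{-1}$. The exact sequence of the pair therefore shows that
$H_*(\partial Y;\Lambda)$ is torsion and that
$\Delta(\partial Y,\phi)\sim f(t)f(t^{-1})$, where $f=\Delta(Y,\phi)$.
As $f$ is real, the two factors vanish to the same order at each point
of the unit circle.
\end{proof}

Now let $L=K_1\cup\cdots\cup K_n$ be a link. If $q=1$, we assume that
its linking numbers vanish, as they do for homology boundary links and
for links concordant to them. Let $\Sigma$ be the double cover of
$S^{2q+1}$ branched along~$K_1$. Each $K_i$ with $i\ge2$ lifts to two
spheres, which are exchanged by the covering involution. Let $X_L$ be
the exterior in $\Sigma$ of one lift of~$K_2$, the \emph{covering knot}.

The exterior of $K_1$ is a homology circle. By the Gysin sequence, its
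connected double cover is a $\Z_2$-homology circle, and the lifted
meridian generates its first rational homology. Filling in the branch
set, we see that $\Sigma$ is a rational homology sphere. By Alexander
duality, $X_L$ is a rational homology circle in which the meridian of
the covering knot has infinite order.

The \emph{complexity} $c(L)$ is the absolute value of the class of this
meridian in $H_1(X_L)/\text{torsion}\cong\Z$. Thus a homomorphism
$\phi_c\colon H_1(X_L)\to\Z$ sending the meridian to $c>0$ exists
exactly when $c(L)$ divides $c$, and it is then unique. For such $c$,
put
\begin{gather*}
D_c(t)=(t^c-1)\,\Delta(X_L,\phi_c),\\
S(L)=\{\theta\in\R : e^{2\pi i\theta/c}
\text{ is a root of } D_c \text{ of odd multiplicity}\}.
\end{gather*}
By~\eqref{eq:scale} we have $D_{kc}(t)=D_c(t^k)$, so $S(L)$ does not
depend on the choice of~$c$.

\begin{thm}\label{thm:period}
The set $S(L)$ is a concordance invariant of $L$, and
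$S(L)+c(L)=S(L)$.
\end{thm}

\begin{proof}
Periodicity is seen by taking $c=c(L)$ in the definition.

Let $C_1\cup\cdots\cup C_n$ be a concordance from $L$ to~$L'$. In the
double cover of $S^{2q+1}\times[0,1]$ branched along $C_1$, let $Z$ be
the exterior of one of the two lifts of~$C_2$. The argument given for
$X_L$ shows that $Z$ is a rational homology circle in which the meridian
has infinite order. Choose $\phi\colon H_1(Z)\to\Z$ sending the meridian
to some $c>0$. It restricts to $\phi_c$ on both $X_L$ and~$X_{L'}$.
Since $\partial Z$ is the union of $X_L$ and $X_{L'}$ along
$S^1\times S^{2q-1}$, Lemma~\ref{lem:milnor} and~\eqref{eq:glue} give
$\Delta(X_L,\phi_c)\sim\Delta(X_{L'},\phi_c)$. Hence $S(L)=S(L')$.
\end{proof}

\begin{lem}\label{lem:pattern}
Homology boundary links with a common pattern have the same complexity.
\end{lem}

\begin{proof}
Let $\pi$ be the group of $L$, and let $\psi\colon\pi\to F$ be an
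epimorphism with $\psi(\mu_i)=r_i$. The $r_i$ generate
$H_1(F)\cong\Z^n$, so they form a basis. Let $G$ be the kernel of the
map $F\to\Z_2$ which is nonzero on $r_1$ and zero on the other~$r_i$. It
is free of rank $2n-1$. Let $A$ be the quotient of $H_1(G)$ by the
$2n-2$ elements
$$
r_1^2,\qquad r_1r_2r_1^{-1},\qquad
r_i,\quad r_1r_ir_1^{-1}\quad(3\le i\le n).
$$
Then $A$ depends only on the pattern, and has rank at least one.

The group $\psi^{-1}(G)$ is the fundamental group of the complement in
$\Sigma$ of the preimage of~$L$. Take as the covering knot the component
with meridian~$\mu_2$. The displayed words, with $\mu_i$ in place of
$r_i$, are meridians of all the other components. So $\psi$ induces a
surjection $H_1(X_L)\to A$ taking the meridian to~$r_2$. Since
$H_1(X_L)$ has rank one, this is an isomorphism modulo torsion. Thus
$c(L)$ is the absolute value of $r_2$ in $A/\text{torsion}\cong\Z$.
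\end{proof}

\section{Consequences for link concordance}\label{sec:concordance}

\subsection*{A family of homology boundary links}
We start with a knot $T$ in $S^{2q+1}$ whose exterior has, for the
abelianization map, $\Delta=(t-1)\Phi(t)$, where
$$
\Phi(t)=t^4-t^2+1.
$$
The roots of $\Phi$ are the primitive twelfth roots of unity, and they
are simple. For $q=1$ we may take the $(2,1)$-cable of the trefoil.

For general $q$ we use Levine's realization theorem~\cite{L2}. It says
that an integral matrix $V$ with $V+(-1)^qV^T$ unimodular is a Seifert
matrix of a simple knot in $S^{2q+1}$; when $q=2$, the signature of
$V+V^T$ must be divisible by $16$, and $V$ is realized up to
$S$-equivalence. The infinite cyclic cover of such a knot has reduced
homology only in degree $q$, of order $\det(tV+(-1)^qV^T)$. This
determinant equals $\Phi(t)$ for
$$
V=\begin{bmatrix}1&1&1&1\\0&1&0&1\\1&0&1&1\\1&1&0&1\end{bmatrix}
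\quad(q\text{ odd}),\qquad
V=\begin{bmatrix}0&1&1&1\\-1&0&-1&0\\0&1&0&1\\-1&1&-1&0\end{bmatrix}
\quad(q\text{ even}).
$$
The first matrix has Arf invariant zero, and for the second $V+V^T$ is
hyperbolic. So for $q\ge3$ the homotopy sphere $T$ bounds a
parallelizable manifold with zero Kervaire invariant or zero
signature~\cite{L1}, and is therefore the standard sphere~\cite{KM}.

Let $M$ be the result of surgery on $T$, with the zero framing if $q=1$.
It is the union of the exterior of $T$ and $S^1\times D^{2q}$. The core
circle $\gamma_0$ of the second piece generates $H_1(M)\cong\Z$, and
surgery on $\gamma_0$ gives back~$S^{2q+1}$. By~\eqref{eq:glue},
\begin{equation}\label{eq:M}
\Delta(M,\mathrm{id})\sim(t-1)^2\Phi(t)\sim\Phi(t).
\end{equation}

Place a trivial link $U=K_1\cup K_3\cup\cdots\cup K_n$ in a ball in
$M-\gamma_0$. Then $\pi_1(M-U)$ is the free product of $\pi_1(M)$ and
the free group on meridians $x_1,x_3,\ldots,x_n$ of~$U$. Write $x=x_1$,
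and let $y\in\pi_1(M)$ be the class of~$\gamma_0$. Abelianizing the
factor $\pi_1(M)$ gives an epimorphism $\pi_1(M-U)\to F$ with
$y\mapsto x_2$.

By banding a circle to a small meridian of $K_1$ along a suitable path,
we can multiply its class in $\pi_1(M-U)$ by any conjugate
of~$x^{\pm1}$. This does not change its isotopy class in $M$, where the
meridian bounds a small disk. For $m\ge2$, two such moves turn
$\gamma_0$ into a circle $\gamma\subset M-U$ representing
$$
w=y\cdot(y^{m-1}xy^{1-m})\cdot x^{-1}=y^m\,x\,y^{1-m}\,x^{-1}.
$$
Surgery on $\gamma$, with the framing carried from $\gamma_0$ by the
isotopy, again gives~$S^{2q+1}$. Let $K_2$ be the belt sphere of this
surgery, so that its meridian is a parallel of~$\gamma$, and let
$$
L_m=K_1\cup K_2\cup\cdots\cup K_n\subset S^{2q+1}.
$$
The complement of $L_m$ is $M-(U\cup\gamma)$, whose fundamental group
maps onto $\pi_1(M-U)$ and hence onto~$F$. So $L_m$ is a homology
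boundary link, with pattern
$(x_1,\,x_2^mx_1x_2^{1-m}x_1^{-1},\,x_3,\ldots,x_n)$. Patterns of this
type are the ones used in~\cite{CO2,CK2}.

\begin{lem}\label{lem:compute}
Let $p=2m-1$. Then $c(L_m)$ divides $p$, and for the link $L_m$ we have
$$
D_p(t)\sim\Phi(t^m)\,\Phi(t^{m-1}).
$$
\end{lem}

\begin{proof}
Since $K_1$ is unknotted in a ball, $M\#M$ is a double cover of $M$
branched along~$K_1$. Loops in $\pi_1(M)$ lift to loops, and $x$
exchanges the two sheets. Let $y_1,y_2$ be the basis of $H_1(M\#M)$ given
by the lifts of~$y$. Reading the word $w$, we see that $\gamma$ lifts to
two circles with homology classes
$$
[\gamma_1]=my_1+(1-m)y_2,\qquad [\gamma_2]=(1-m)y_1+my_2.
$$
Surgery on both circles gives the double cover $\Sigma$ of $S^{2q+1}$
branched along $K_1$, and the two belt spheres are the lifts of~$K_2$.
So if $N$ is the result of surgery on $\gamma_2$ alone, then $X=X_{L_m}$
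is the exterior of $\gamma_1$ in~$N$. The meridian of the covering knot
is a parallel of~$\gamma_1$.

Build $W$ from $(M\sqcup M)\times[0,1]$ by attaching a $1$-handle, which
forms $M\#M$, and then a $2$-handle along~$\gamma_2$. Its boundary is
$M\sqcup M\sqcup N$. The group $H_1(W)=\Z^2/\langle[\gamma_2]\rangle$
has rank one, and we define $\phi\colon H_1(W)\to\Z$ by
$$
\phi(y_1)=m,\qquad\phi(y_2)=m-1.
$$
Then $\phi(\gamma_1)=m^2-(m-1)^2=p$. So $c(L_m)$ divides $p$, and $\phi$
restricts to $\phi_p$ on~$X$.

Both copies of $M$ have torsion $\Lambda$-homology, and $W$ is obtained
from them by adding one $1$-handle and one $2$-handle. Hence
$H_k(W;\Lambda)$ is torsion for $k\ne1,2$, and the ranks for $k=1$ and
$k=2$ are equal. The rank for $k=1$ is zero by
Lemma~\ref{lem:milnor}(1). So Lemma~\ref{lem:milnor}(2) applies to $W$,
and with \eqref{eq:scale} and~\eqref{eq:M} it gives
$\Delta(N,\phi)\sim\Phi(t^m)\Phi(t^{m-1})$. Finally, $N$ is the union of
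$X$ and a tubular neighborhood of $\gamma_1$, so
$\Delta(N,\phi)\sim D_p(t)$ by~\eqref{eq:glue}.
\end{proof}

\subsection*{Concordance to links with given patterns}
It remains to find the possible periods of~$S(L_m)$.

\begin{thm}\label{thm:divisible}
Let $m$ be a positive multiple of~$3$. Then every link concordant to
$L_m$ has complexity divisible by $p=2m-1$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:compute}, $\theta$ lies in $S(L_m)$ if and only if
exactly one of $m\theta/p$ and $(m-1)\theta/p$ has the form $j/12$ with
$j$ an integer prime to~$12$. In particular
$$
\frac{p}{12m}\in S(L_m)\subset\frac{p}{12m(m-1)}\,\Z .
$$
Let $c$ be the complexity of a link concordant to~$L_m$. By
Theorem~\ref{thm:period}, $c$ is a period of $S(L_m)$, so it is a
difference of two elements of this set. Hence $p$ divides $12m(m-1)c$.
But $p$ is prime to $m$ and to $m-1$, and $p\equiv-1\pmod 6$. So $p$
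divides~$c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:pattern}, the $n$-component homology boundary links
with a pattern in the given collection have only finitely many
complexities. Let $m$ run over the positive multiples of $3$ for which
$2m-1$ exceeds all of them. By Theorem~\ref{thm:divisible}, none of the
links $L_m$ is concordant to a link with a pattern in the collection.

If two of them, $L_m$ and $L_{m'}$, are concordant, then $2m-1$ divides
$c(L_{m'})$, which divides $2m'-1$ by Lemma~\ref{lem:compute}. By
symmetry, $m=m'$.
\end{proof}

We remark that a boundary link has the pattern $(x_1,\ldots,x_n)$ of the
trivial link, and so has complexity one. Thus $L_3$ is not concordant to
a boundary link, which recovers the existence theorem of Cochran and Orr
in every odd dimension.

\begin{thebibliography}{CFHH}

\bibitem[C]{C}
J. C. Cha, \emph{The structure of the rational concordance group of
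knots}, Mem. Amer. Math. Soc. \textbf{189} (2007), no.~885.

\bibitem[CF]{CF}
J. C. Cha and S. Friedl, \emph{Twisted torsion invariants and link
concordance}, Forum Math. \textbf{25} (2013), 471--504.

\bibitem[CK1]{CK1}
J. C. Cha and K. H. Ko, \emph{Signatures of links in rational homology
spheres}, Topology \textbf{41} (2002), 1161--1182.

\bibitem[CK2]{CK2}
J. C. Cha and K. H. Ko, \emph{Signatures of covering links},
arXiv:math/0108206; published as \emph{Signature invariants of covering
links}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3399--3412.

\bibitem[CR]{CR}
J. C. Cha and D. Ruberman, \emph{Concordance to links with unknotted
components}, Algebr. Geom. Topol. \textbf{12} (2012), 963--977.

\bibitem[CFHH]{CFHH}
T. D. Cochran, B. D. Franklin, M. Hedden and P. D. Horn, \emph{Knot
concordance and homology cobordism}, Proc. Amer. Math. Soc. \textbf{141}
(2013), 2193--2208.

\bibitem[CL]{CL}
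T. D. Cochran and J. P. Levine, \emph{Homology boundary links and the
Andrews--Curtis conjecture}, Topology \textbf{30} (1991), 231--239.

\bibitem[CO1]{CO1}
T. D. Cochran and K. E. Orr, \emph{Not all links are concordant to
boundary links}, Bull. Amer. Math. Soc. \textbf{23} (1990), 99--106.

\bibitem[CO2]{CO2}
T. D. Cochran and K. E. Orr, \emph{Not all links are concordant to
boundary links}, Ann. of Math. (2) \textbf{138} (1993), 519--554.

\bibitem[CO3]{CO3}
T. D. Cochran and K. E. Orr, \emph{Homology boundary links and
Blanchfield forms: concordance classification and new tangle-theoretic
constructions}, Topology \textbf{33} (1994), 397--427.

\bibitem[FM]{FM}
R. H. Fox and J. W. Milnor, \emph{Singularities of $2$-spheres in
$4$-space and cobordism of knots}, Osaka J. Math. \textbf{3} (1966),
257--267.

\bibitem[IIKM]{IIKM}
V. Ionin, S. O. Ivanov, A. Kuzminskiy and R. Mikhailov,
\emph{Pronilpotent completions of groups and concordance theory},
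arXiv:2612.34007.

\bibitem[KM]{KM}
M. A. Kervaire and J. W. Milnor, \emph{Groups of homotopy spheres. I},
Ann. of Math. (2) \textbf{77} (1963), 504--537.

\bibitem[L1]{L1}
J. Levine, \emph{Polynomial invariants of knots of codimension two},
Ann. of Math. (2) \textbf{84} (1966), 537--554.

\bibitem[L2]{L2}
J. Levine, \emph{An algebraic classification of some knots of
codimension two}, Comment. Math. Helv. \textbf{45} (1970), 185--198.

\bibitem[Li]{Li}
C. Livingston, \emph{Links not concordant to boundary links}, Proc.
Amer. Math. Soc. \textbf{110} (1990), 1129--1131.

\bibitem[M1]{M1}
J. W. Milnor, \emph{A duality theorem for Reidemeister torsion}, Ann. of
Math. (2) \textbf{76} (1962), 137--147.

\bibitem[M2]{M2}
J. W. Milnor, \emph{Infinite cyclic coverings}, Conference on the
Topology of Manifolds (Michigan State Univ., 1967), Prindle, Weber \&
Schmidt, Boston, 1968, 115--133.

\end{thebibliography}

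\end{document}
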